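\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dtext}[1]{\emph{\textbf{#1}}}
\newcommand{\ot}{\otimes}
\newcommand{\z}{\mathbb Z}
\newcommand{\Gb}{\overline G}

\title{On factorizations of groups and algebras with three factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study groups and algebras that factorize through three subobjects,
motivated by the question of what a noncommutative product of spaces
inherits from its factors. A product of two cyclic groups is
polycyclic, and so is a product of several cyclic groups exchanged by
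twisting maps. We prove that, when twisting maps are not assumed, three
factors produce every possible subgroup: each countable group embeds in
a simple group whose elements have a unique expression $a^ib^jc^l$,
with $i,j,l\in\z$. The cyclic groups may be replaced by arbitrary
infinite countable groups in which every element has finitely many
square roots. As applications, we determine the exact number of factors
for which a question of Bludov has a negative answer, and we obtain
products of three circles that contain any given countable group
algebra.
\end{abstract}

\maketitle

\section*{Introduction}

An algebra meant to represent a product of noncommutative spaces should
contain the algebras of the factors, and multiplication should identify
it with their tensor product as a vector space. For two factors this
requirement is equivalent to the existence of a twisting map
(cf.\ \cite{CSV}). Jara, L\'opez Pe\~na, Panaite and Van Oystaeyen
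\cite{JLPV} built products of more factors from one twisting map for
each pair, subject to a hexagon equation, and lifted modules,
involutions and differential forms from the factors to the product.
With three factors, however, the requirement on multiplication no longer
supplies any twisting map. It is natural to ask whether it still gives
some control over the product.

The simplest test is a product of circles, that is, of Laurent
polynomial algebras. Among group algebras this is the classical
\emph{factorization problem} for cyclic groups, for which we refer to
\cite{AFG}. By It\^o's theorem \cite{Ito}, a product of two abelian
groups is metabelian, and a product of two cyclic groups is polycyclic
(see \cite{Cohn} and \cite{AFG}). Heineken and Lennox \cite{HL} showed
that a product of finitely many pairwise permutable cyclic groups is
polycyclic as well. The group algebras obtained from circles by the
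construction of \cite{JLPV} are therefore noetherian.

Without permutability, exotic products were known when the number of
factors is large. Muranov \cite{Mur05} constructed an infinite simple
group that is a product of $27$ cyclic subgroups. Bludov had asked in
\cite{Kou} whether a torsion-free group must be virtually polycyclic if
its elements have a unique expression $a_1^{k_1}\cdots a_n^{k_n}$, and
Muranov \cite{Mur07} gave a counterexample, again for large $n$. These
are the closest results to ours that we know. They leave open what
happens with three factors, the first case beyond It\^o's theorem.

In the present work we show that three factors are already universal,
almost regardless of what the factors are. Let $A$, $B$, $C$ be infinite
countable groups in which every element has finitely many square roots.
We prove that every countable group embeds in a simple group $G$,
containing $A$, $B$ and $C$, such that the map
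\[
A\times B\times C\longrightarrow G,\qquad (a,b,c)\longmapsto a\,u\,b\,v\,c
\]
is bijective for all $u,v\in G$. The same holds for any order of the
factors. In particular, every countable group lies in a simple product
of three infinite cyclic groups, and the number three cannot be lowered.

In the Preliminaries we introduce \emph{admissible} quotients of a free
product. They are defined by two properties of maps from planar
surfaces. The first is a linear bound on boundary labels, modelled on
Osin's estimates for isolated components \cite{Osin}. The second
restricts the relations among three conjugates of elements of the
factors.

In Section \ref{sec:main} we impose, one at a time, relations of the
form $w=x_1ux_2vx_3$ with very long $x_1,x_2,x_3$. The idea of imposing
such relations is Muranov's. With only three long letters, a third of
each relator is a piece, and the usual metric small cancellation
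conditions fail. We treat the relator as a triangle, in the spirit of
the condition $C(3)$--$T(6)$ \cite{LS} and of triangles of groups
\cite{Sta}, and use a weight test as in \cite{BP}. The new point is that
the second property of admissible groups excludes almost all positive
curvature, and is itself inherited by the quotient. The induction thus
continues without any hyperbolicity, and leads to the Embedding Theorem
\ref{embedding}.

Section \ref{sec:examples} contains the applications to Bludov's
question, to noncommutative tori and to periodic factors. We should
point out the limits of our results. They show what can fail in the
absence of twisting maps, and give no new information on products that
have them. Also, we use infinitely many relations, and we do not know
whether a finitely presented example exists.

Throughout, $k$ is a field, algebras are associative and unital, and
$\ot$ means $\ot_k$. We write $\chi$ for the Euler characteristic.

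\section{Preliminaries}\label{sec:prelim}

\subsection{Factorizations and twisting maps}

An algebra $X$ \dtext{factorizes} through subalgebras $X_1,\dots,X_n$ if
the multiplication $X_1\ot\dots\ot X_n\to X$ is bijective. For $n=2$,
rewriting a product $x_2x_1$ in $X_1\ot X_2$ defines a twisting map, and
$X$ is a twisted tensor product. For $n=3$, if $X_1X_2$, $X_1X_3$ and
$X_2X_3$ are subalgebras, the three twisting maps satisfy the hexagon
equation, and $X$ is the iterated product of \cite[Theorem 2.1]{JLPV}.

A group $G$ is the \dtext{exact product} of subgroups $A_1,\dots,A_n$ if
the multiplication $A_1\times\dots\times A_n\to G$ is bijective, that
is, if $kG$ factorizes through $kA_1,\dots,kA_n$. A twisting map between
$kA_i$ and $kA_j$ exists inside $kG$ exactly when $A_iA_j=A_jA_i$.

\subsection{Labelled surfaces}

Fix a countable family $(A_i)_{i\in I}$ of countable groups, called the
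\dtext{factors}, and let $P$ be their free product. On each factor choose
a length function $|\cdot|\colon A_i\to\mathbb N$ that is symmetric,
subadditive, zero only at $1$, and has finite balls. For instance, give
weight $n$ to the $n$-th generator. On infinite cyclic groups we use the
usual length. If $G$ is a quotient of $P$ and $g\in G$, we denote by
$\|g\|$ the least total length of a sequence of elements of the factors
with product $g$.

Let $Y_i$ be a $2$--complex with one vertex and fundamental group $A_i$.
Let $Y_G$ be a complex with fundamental group $G$, obtained by attaching
$2$--cells to the wedge of the $Y_i$.

\begin{definition}
A \dtext{labelled surface} over $G$ is a compact connected subsurface
$\Sigma$ of the $2$--sphere, together with a map $f\colon\Sigma\to Y_G$
and a finite set of \emph{vertices} in $\partial\Sigma$, which are sent
to the base point. The vertices divide $\partial\Sigma$ into
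\dtext{sides}. A side is either an \emph{arc} or a \emph{circle}, the
latter being a boundary component without vertices. Every side is
declared to be \emph{plain} or to have a \emph{type} $i\in I$. We require
that sides of type $i$ are mapped into $Y_i$, that circles have a type,
and that every vertex is an end of a plain side.
\end{definition}

A plain side has a \emph{label} in $G$. A side of type $i$ has a label in
$A_i$, defined up to conjugacy if the side is a circle. We let
$b(\Sigma)=2-\chi(\Sigma)$ be the number of boundary components, and put
\[
\nu(\Sigma)=\sum_{\text{plain sides}}(1+\|g\|),
\]
where $g$ is the label of the side. The number of typed arcs is at most
$\nu(\Sigma)$.

A \dtext{link} is a properly embedded arc $\lambda\subset\Sigma$ such that:
\begin{itemize}
\item its ends are interior points of sides of the same type $i$, possibly
of the same side;
\item $f|_\lambda$ is homotopic, with fixed ends, to a path in $Y_i$;
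\item $\lambda$ does not cut off a disc bounded by $\lambda$ and a segment
of one side.
\end{itemize}
A typed arc is \dtext{isolated} if no link ends on it. These notions
depend only on homotopy classes of paths, and hence not on the choice
of $Y_G$.

\begin{lemma}\label{surround}
Let $a$ be an isolated arc of type $i$, and let $\Pi\subset\Sigma$ be a
compact connected subsurface that contains $a$ and is mapped into $Y_i$.
Then $\Pi$ contains no other side of type $i$, and every boundary curve of
$\Pi$ not containing $a$ bounds a disc in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
An arc in $\Pi$ from $a$ to another side of type $i$ would be a link.
Given another boundary curve $\gamma$, take an arc in $\Pi$ that leaves
$a$, runs around $\gamma$ and returns to $a$. It separates $\Sigma$ into
two parts, one of which contains the ends of $a$. As the arc is not a
link, the other part, which contains $\gamma$, is a disc meeting
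$\partial\Sigma$ only in $a$.
\end{proof}

\subsection{Admissible groups}

\begin{definition}
A quotient $G$ of $P$ is \dtext{admissible} if the following conditions
hold.
\begin{itemize}
\item[(A1)] There is $K\geq1$ such that, in every labelled surface
$\Sigma$ over $G$, the labels of the isolated arcs have total length at
most $K(\nu(\Sigma)+b(\Sigma))$.
\item[(A2)] If the boundary of a labelled surface over $G$ consists of
one, two or three circles, all with nontrivial labels, then some link
joins two different circles.
\end{itemize}
\end{definition}

\begin{lemma}\label{three}
Let $G$ be admissible. Then every factor embeds in $G$. Moreover, if
\[
g_1a_1g_1^{-1}\cdot g_2a_2g_2^{-1}\cdot g_3a_3g_3^{-1}=1,
\qquad a_p\in A_{i_p},\ g_p\in G,
\]
then the nontrivial $a_p$ all have the same type $i$, and the
corresponding cosets $g_pA_i$ coincide. In particular,
$A_i\cap gA_jg^{-1}=1$ for $i\neq j$.
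\end{lemma}

\begin{proof}
The first claim is (A2) for one circle. For the second, discard the
trivial $a_p$. The relation gives a labelled sphere with at most three
holes, joined to a base point by arcs with labels $g_p$. On such a
surface there is only one embedded arc joining two given circles, up to
isotopy with the ends sliding along the boundary. Its label is
$g_p^{-1}g_q$. So (A2) says that two of the terms have the same type and
the same coset. If there are three terms, multiply these two together and
apply the case of two terms.
\end{proof}

\begin{lemma}\label{free}
The free product $P$ is admissible.
\end{lemma}

\begin{proof}
Replace the wedge by the complex in which each $Y_i$ is joined to the
base point by a segment. Map each plain side along the normal form of its
label $g$; its syllables have total length $\|g\|$. Make $f$ transverse
to the midpoints of the segments, and cut $\Sigma$ along their preimages.
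Apart from its short ends, a side of type $i$ lies in a piece $\Pi$ which
is mapped into a neighbourhood of $Y_i$ that retracts onto $Y_i$. The
boundary of $\Pi$ consists of sides of type $i$, syllables of plain
sides, and curves mapped to a point.

Suppose that $\Pi$ contains an isolated arc with label $a$. By Lemma
\ref{surround}, whose proof is not affected by the short ends, $\Pi$
contains no other typed side, and its other boundary curves are mapped to
a point. Hence $a^{-1}$ is the product in $A_i$ of the syllables lying on
$\partial\Pi$. Different isolated arcs use different syllables, so (A1)
holds with $K=1$.

In the situation of (A2), the piece containing a given circle must contain
a second one, since otherwise the label of the first would be trivial. An
arc in this piece joining the two circles is a link.
\end{proof}

\section{Factorizations with three factors}\label{sec:main}

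Our aim in this section is to add a relation to an admissible group and
keep it admissible. Let $G$ be admissible, and fix indices $i_1,i_2,i_3$,
not necessarily distinct, and elements $u_1,u_2,u_3\in G$. Subscripts are
taken modulo $3$. We will consider the groups
\begin{equation}\label{quotient}
\Gb=G\big/\langle\!\langle\, x_1u_1x_2u_2x_3u_3\,\rangle\!\rangle,
\qquad x_p\in A_{i_p}.
\end{equation}

Think of $u_p$ as a formal letter leading from the type $i_p$ to the type
$i_{p+1}$, and of $u_p^{-1}$ as leading back. A \dtext{circuit} of degree
$d\geq1$ is a cyclic word $v_1\alpha_1\cdots v_d\alpha_d$, where each
$v_j$ is one of these six letters, and $\alpha_j$ belongs to the factor at
which $v_j$ ends and $v_{j+1}$ begins. We call $\alpha_j$ a \dtext{fold}
if $v_{j+1}$ is the formal inverse of $v_j$, and we require the folds of a
circuit to be nontrivial.

\begin{definition}
The triple $(u_1,u_2,u_3)$ is \dtext{separated} if:
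\begin{itemize}
\item[(S1)] no circuit of degree at most $2$ is conjugate in $G$ to an
element of a factor, the element $1$ included;
\item[(S2)] a circuit of degree at most $5$ that equals $1$ in $G$ has
degree $5$ and at most two folds.
\end{itemize}
The triple $(x_1,x_2,x_3)$ is \dtext{$r$--generic} if $|x_p|>r$ for all
$p$, and a relation $x_p\,\alpha\,x_q^{\varepsilon}\,\beta=1$ in a factor,
with $\varepsilon=\pm1$ and $|\alpha|,|\beta|\leq r$, can hold only for
$q=p$ and $\varepsilon=-1$.
\end{definition}

\begin{theorem}[Adding a relation]\label{step}
Let $G$ be admissible and let $(u_1,u_2,u_3)$ be separated. There is
$r>0$ such that the group $\Gb$ in \eqref{quotient} is admissible for
every $r$--generic triple $(x_1,x_2,x_3)$. Moreover, if $Y_G$ is
aspherical, so is the complex $Y_{\Gb}$ obtained by attaching one
$2$--cell along the new relator.
\end{theorem}

The proof needs two lemmas. Let $K$ be the constant in (A1) for $G$, put
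\[
L=K\bigl(1+\max_p\|u_p\|\bigr),\qquad r=270L,
\]
and fix an $r$--generic triple.

Let $(\Sigma,f)$ be a labelled surface over $\Gb$. Deform each plain side
into $Y_G$, so that its label in $G$ has the same length as its label in
$\Gb$. From now on we allow two changes of $f$: homotopies fixing the
boundary, and redefinitions on an interior disc that is mapped into $Y_G$
both before and after the change. Neither affects links. If
$\pi_2(Y_G)=0$, changes of the second kind are homotopies too.

By transversality we may assume that the preimage of the new open
$2$--cell consists of the interiors of $m$ disjoint hexagons, which we
call \dtext{cells}. Each cell has typed sides $x_1,x_2,x_3$ and plain
sides $u_1,u_2,u_3$, and reads the relator in one of the two directions.
We take $m$ as small as the allowed changes permit. Removing the interiors
of the cells leaves a labelled surface $\Sigma^\circ$ over $G$. We call
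$\Sigma$ \emph{trivial} if $m=0$ and $\Sigma$ is a sphere or a disc whose
only side is a circle.

A \dtext{diagram} on $\Sigma$ is a finite family of disjoint compact
connected subsurfaces of $\Sigma^\circ$, called \dtext{pools}, which
together contain all the typed sides of $\Sigma^\circ$. Each pool is mapped
into some $Y_i$, and meets $\partial\Sigma^\circ$ in a nonempty union of
sides of type $i$. The closures of the components of the complement of
the pools in $\Sigma^\circ$ are the \dtext{regions}. A region is a labelled
surface over $G$, whose typed sides are the curves along which it meets
the pools. The typed arcs of the regions are called \dtext{corners}. A
corner is a \emph{fold} if it joins corresponding vertices of two cells.

\begin{lemma}\label{reduced}
If $\Sigma$ is not trivial then, after allowed changes that preserve $m$,
it has a diagram such that:
\begin{enumerate}
\item in each region all corners are isolated, and no link joins two
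different circles;
\item no region and no pool is a disc whose boundary is a single circle
side;
\item every fold has a nontrivial label.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with thin collars of the typed sides as pools. Then (2) holds,
because $\Sigma$ is not trivial. Suppose that a region $R$ has a link
violating (1), of type $i$. Deform $f$ on $R$, fixing $\partial R$, so
that a band around the link is mapped into $Y_i$.

If $R$ is an annulus bounded by two circles, the complement of the band is
a disc with boundary in $Y_i$. Since $A_i$ embeds in $G$, we can redefine
$f$ so that this disc is mapped into $Y_i$, and we add all of $R$ to the
pools. This lowers the number of regions and preserves $\sum_R\chi(R)$.

In any other case we add only the band to the pools. This raises
$\sum_R\chi(R)$ by one. It creates no disc region bounded by a circle:
such a disc could only come from an annulus as above, or from an arc of
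the kind excluded in the definition of a link.

Every disc region thus contains a plain side, so $\sum_R\chi(R)$ is
bounded above and the process stops. This gives (1), and (2) for regions.
A pool violating (2) would be all of $\Sigma$, making $\Sigma$ trivial.

Finally, a fold with trivial label joins two cells of opposite
orientations, at corresponding vertices, by a null-homotopic path. A disc
around the two cells and this path represents zero in
$\pi_2(Y_{\Gb},Y_G)$. Both cells can then be removed by a homotopy,
contradicting the minimality of $m$.
\end{proof}

Fix such a diagram. We say that a region or pool is \emph{inner} if it
contains no side of $\Sigma$. By (3), every boundary component of an inner
region is either a circle or reads a circuit. For a region or a pool, we
write $d$ for the number of sides of cells that it contains. A region is
\emph{small} if it is an inner disc with $d\leq6$. By (2) and (S2), small
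regions have $d=5$ or $d=6$. We denote by $\ell(R)$ the total length of
the labels of the corners of a region $R$.

\begin{lemma}\label{weights}
We can assign weights $\omega\geq0$ to the regions and pools, with sum
\begin{equation}\label{total}
W=19\,\nu(\Sigma)-18\,\chi(\Sigma),
\end{equation}
in such a way that the following hold.
\begin{enumerate}
\item If $R$ is small then $\ell(R)\leq7L$. Otherwise
$\ell(R)\leq4L\,\omega(R)$.
\item If $R$ is an inner region and not a disc, then
$\omega(R)\geq\frac89\,(3d(R)-18\chi(R))$. If moreover $d(R)=0$, then
$\omega(R)=-18\chi(R)$.
\item If $\Pi$ is a pool that is not inner, then $\omega(\Pi)\geq8d(\Pi)$
and $\omega(\Pi)\geq-18\chi(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_0(R)$ be the contribution to $\nu(\Sigma)$ of the plain sides of
$\Sigma$ lying in $R$. Let $s(\Pi)$ be the number of typed arcs of
$\Sigma$ lying in $\Pi$, and let $s$ be their total number. Put
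\[
\kappa(R)=3d(R)-18\chi(R)+19\nu_0(R),\qquad
\kappa(\Pi)=9d(\Pi)-18\chi(\Pi)+18s(\Pi).
\]
There are as many corners as typed arcs of $\Sigma^\circ$, namely $3m+s$.
As $\chi(\Sigma^\circ)=\chi(\Sigma)-m$, we get
\[
\sum_R\chi(R)+\sum_\Pi\chi(\Pi)=\chi(\Sigma)+2m+s.
\]
Since $\sum_Rd(R)=\sum_\Pi d(\Pi)=3m$, the numbers $\kappa$ add up to $W$.

All corners are isolated, so (A1) for $G$ gives
\[
\ell(R)\leq L\bigl(d(R)+b(R)+\nu_0(R)\bigr).
\]
In particular, $\ell(R)\leq7L$ if $R$ is small. We claim that all other
regions satisfy
\begin{equation}\label{ellkappa}
\ell(R)\leq3L\,\kappa(R).
\end{equation}
A region without plain sides has no corners and is not a disc, so
\eqref{ellkappa} holds for it. For the remaining regions it is enough to
check that $d+b+\nu_0\leq3\kappa$, where $\kappa=3d+18b-36+19\nu_0$. There
are three cases:
\begin{itemize}
\item for an inner disc, $d\geq7$ and $d+1\leq3(3d-18)$;
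\item for any other inner region, $d\geq1$, $b\geq2$ and
$\kappa=3d+18(b-2)$;
\item if $\nu_0\geq1$, then $\kappa\geq3d+18(b-1)+\nu_0$.
\end{itemize}
The required inequality holds in each of them.

Call a corner \emph{big} if its label has length greater than $r=270L$.
Small regions have no big corners. By \eqref{ellkappa}, any other region
has at most $\kappa(R)/90$ of them. In each small region with $d=5$,
\emph{mark} three corners that are not folds; this is possible by (S2).
We obtain $\omega$ from $\kappa$ by two transfers:
\begin{itemize}
\item across each big corner, the region gives $10$ to the pool;
\item across each marked corner, the pool gives $1$ to the region.
\end{itemize}
The sum is still $W$. A small region has $\kappa=-3$ if $d=5$ and
$\kappa=0$ if $d=6$, so its weight is $0$. Any other region has
$\omega(R)\geq\frac89\kappa(R)\geq0$, and $\omega(R)=\kappa(R)$ if it has
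no corners. This proves (1) and (2).

Both ends of a marked corner are vertices of cells, so a pool has at most
$d(\Pi)$ marked corners. Hence
\[
\omega(\Pi)\geq8d(\Pi)-18\chi(\Pi)+18s(\Pi).
\]
If $\Pi$ is not inner, then either $s(\Pi)\geq1$, or $\Pi$ contains a
circle of $\Sigma$ and $\chi(\Pi)\leq0$. This proves (3).

An inner pool has $d\geq1$, and the last inequality gives $\omega\geq0$
unless the pool is a disc with $d\leq2$. The boundary of such a disc reads
a relation in a factor. If $d=1$, genericity forces the only corner to be
big, and $\omega\geq-9-1+10=0$. If $d=2$ and some corner is big, then
$\omega\geq0-2+10$. If $d=2$ and no corner is big, genericity shows that
both corners are folds. They are then unmarked, and $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
If $\Sigma$ is a sphere, or a disc bounded by a circle, the number
\eqref{total} is negative. So $\Sigma$ must be trivial, that is, $m=0$.
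For discs, this shows that the factors embed in $\Gb$. For spheres, it
shows that $\pi_2(Y_G)=0$ implies $\pi_2(Y_{\Gb})=0$. As the complexes
have dimension two, this is the claim on asphericity.

\medskip\noindent\emph{Condition \textup{(A2)}.}
The case of one circle has just been proved. Let $\partial\Sigma$ consist
of $n\in\{2,3\}$ circles with nontrivial labels. Then all regions are
inner, and $W=18(n-2)$. If some pool contains two of the circles, an arc
in that pool is the required link. Suppose that no pool does.

To each circle $\gamma$ we attach a pool or region $E(\gamma)$. Let $\Pi$
be the pool containing $\gamma$. If $d(\Pi)\geq1$ or $\Pi$ is not an
annulus, we put $E(\gamma)=\Pi$; its weight is at least $8$ by Lemma
\ref{weights}(3). Otherwise the second boundary curve of $\Pi$ is a circle
side of a region $R$, with nontrivial label, and we put $E(\gamma)=R$.
This region is not a disc, so there are two possibilities.

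If $R$ is an annulus, its other boundary component cannot be a circle.
Indeed, that circle would have a nontrivial label, and (A2) for $G$ would
give a link forbidden by Lemma \ref{reduced}(1). So it reads a circuit
conjugate to an element of a factor, and $d(R)\geq3$ by (S1). Thus
$\omega(R)\geq8$.

If $b(R)\geq3$, and either $d(R)\geq1$ or $b(R)\geq4$, then
$\omega(R)\geq\frac89\cdot21>18\geq W$, which is impossible. So in this
case $R$ is bounded by exactly three circles, and $\omega(R)=18$.

In all cases $\omega(E(\gamma))\geq8$, which rules out $n=2$. Let $n=3$.
Since $3\cdot8>18$, two of the $E(\gamma)$ coincide. This can only happen
for a region bounded by three circles, since the pools are distinct and
the annuli above have only one circle side. That region has all the
weight, so it is $E(\gamma)$ for all three $\gamma$. Its three circles then
have nontrivial labels, and (A2) for $G$ again contradicts Lemma
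\ref{reduced}(1).

\medskip\noindent\emph{Condition \textup{(A1)}.}
Let $\Sigma$ be a labelled surface over $\Gb$ with at least one isolated
arc. Then $\Sigma$ is not trivial, and
$W\leq19(\nu(\Sigma)+b(\Sigma))$. Let $a$ be the label of an isolated arc,
of type $i$, and let $\Pi_a$ be its pool. By Lemma \ref{surround}, $\Pi_a$
contains no other side of $\Sigma$. By the same lemma, its boundary curves
not containing the arc are trivial in $\Gb$, hence in $A_i$. The remaining
boundary curve is therefore trivial in $A_i$ too. With $M=\max_p|x_p|$,
this gives
\[
|a|\leq M\,d(\Pi_a)+\sum_{\text{corners $\alpha$ of $\Pi_a$}}|\alpha| .
\]
The pool $\Pi_a$ has $d(\Pi_a)+1$ corners, and different isolated arcs lie
in different pools. By Lemma \ref{weights}(1), each corner of a small
region has length at most $7L$, while the corners of all the other regions
have total length at most $4LW$. By Lemma \ref{weights}(3),
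$\sum_ad(\Pi_a)\leq W/8$. Summing over the isolated arcs, we obtain
\[
\sum_a|a|\leq(M+7L)\bigl(W/8+\nu(\Sigma)\bigr)+4LW .
\]
This is at most a constant, independent of $\Sigma$, times
$\nu(\Sigma)+b(\Sigma)$.
\end{proof}

The next lemma is the reason for including (A2) in the induction. It says
that a relation which is needed for a factorization can always be added.

\begin{lemma}\label{separated}
Let $G$ be admissible, let $i_1,i_2,i_3$ be distinct, and let
$u,v,w\in G$. If $w\notin A_{i_1}uA_{i_2}vA_{i_3}$, then the triple
$(u,v,w^{-1})$ is separated.
\end{lemma}

\begin{proof}
A circuit describes a closed walk on the triangle with vertices
$i_1,i_2,i_3$, and its folds are the places where the walk turns back.
There is no such walk of length $1$.

A circuit of degree $2$ has the form $y\alpha y^{-1}\beta$, with $\alpha$
and $\beta$ nontrivial and of different types. By Lemma \ref{three} it is
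not conjugate to an element of a factor. This proves (S1).

A circuit of degree $3$ goes once around the triangle, and is nontrivial
by the hypothesis on $w$.

A circuit of degree $4$ has, after a cyclic permutation, the form
\[
\alpha\,y\beta y^{-1}\,\alpha'\,z\gamma z^{-1}
=(\alpha y)\beta(\alpha y)^{-1}\cdot(\alpha\alpha')\cdot z\gamma z^{-1}.
\]
Here $y$ and $z$ are formal letters, $\alpha$ and $\alpha'$ have the same
type $i$, and $\beta$ and $\gamma$ are folds. Suppose that it equals $1$.
By Lemma \ref{three}, $\beta$ and $\gamma$ have the same type $j\neq i$, so
$y$ and $z$ are the same letter, and moreover $\alpha yA_j=yA_j$. Hence
$\alpha\in A_i\cap yA_jy^{-1}=1$. But $\alpha$ is a fold when $y=z$, which
is a contradiction.

Finally, a closed walk of length $5$ has four steps in one direction and
one in the other. It therefore has exactly two folds.
\end{proof}

We can now state and prove our main result.

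\begin{theorem}[Embedding Theorem]\label{embedding}
Let $(A_j)_{j\in J}$ be a countable family of at least three infinite
countable groups, in each of which every element has finitely many square
roots. Let $H$ be a countable group. There is a countable group $G$,
containing $H$ and all the $A_j$, with the following properties.
\begin{enumerate}
\item For all distinct $i,j,l\in J$ and all $u,v\in G$, the map
\[
A_i\times A_j\times A_l\longrightarrow G,\qquad (a,b,c)\longmapsto aubvc,
\]
is bijective.
\item $G$ is simple. In fact, for all $g,h\in G\setminus\{1\}$, the
element $h$ is a product of five conjugates of $g$.
\item If $H$ and all the $A_j$ are fundamental groups of aspherical
$2$--complexes, then so is $G$. In particular, $G$ is then torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Take as factors the groups $A_j$, the group $H$, and countably many
auxiliary infinite cyclic groups. We build a sequence of admissible
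quotients
\[
P=G_0\longrightarrow G_1\longrightarrow G_2\longrightarrow\cdots,
\]
starting with Lemma \ref{free} and adding at most one relation at each
step. There are countably many tasks, of the two kinds below, and we
perform one at each step.

\medskip\noindent\emph{Factorization.}
We are given distinct $i,j,l\in J$ and $u,v,w\in P$. If
$w\in A_iuA_jvA_l$ in $G_n$, we do nothing. Otherwise $(u,v,w^{-1})$ is
separated by Lemma \ref{separated}; let $r$ be as in Theorem \ref{step}.
In each of $A_i$, $A_j$, $A_l$, the equation $x\alpha x\beta=1$ is
equivalent to $(x\alpha)^2=\beta^{-1}\alpha$, and so has finitely many
solutions. Balls are finite and the three groups are infinite, so an
$r$--generic triple exists. We add the relation $x_1ux_2vx_3=w$.

\medskip\noindent\emph{Simplicity.}
We are given $g,h\in P$. If one of them is trivial in $G_n$, we do nothing.
Otherwise choose generators $t,s_1,s_2,s_3$ of four auxiliary factors that
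occur neither in $g$, nor in $h$, nor in the relations added so far. Then
\[
G_n=G'*\langle t\rangle*\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle,
\]
where $G'$ contains $g$, $h$ and all the other factors. Let all three
types be that of $\langle t\rangle$, and put
\[
u_1=s_1gs_1gs_1^{-2},\qquad u_2=s_2gs_2gs_2^{-2},\qquad
u_3=s_3h^{-1}s_3gs_3^{-2}.
\]
Consider a circuit in these letters. Since folds are nontrivial, its
syllables can merge only between two consecutive copies of $u_p$, or of
$u_p^{-1}$, where they give $s_p^{\mp1}\neq1$. So its cyclically reduced
form has at least four syllables, and it is not conjugate into a free
factor. The triple $(u_1,u_2,u_3)$ is thus separated.

For $N>2r$ the triple $(t^N,t^{2N},t^{-3N})$ is $r$--generic, and we add
the corresponding relation. It can be written as
\[
t^Nu_1t^{-N}\cdot t^{3N}u_2t^{-3N}\cdot u_3=1 .
\]
Each of $u_1$ and $u_2$ is a product of two conjugates of $g$, and $u_3$ is
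the product of a conjugate of $h^{-1}$ and a conjugate of $g$. So $h$
becomes a product of five conjugates of $g$.

\medskip
Let $G$ be the direct limit of the $G_n$. Any relation in $G$ holds in some
$G_n$, so the conclusions of Lemma \ref{three} hold in $G$. In particular,
$H$ and the $A_j$ embed. Property (2) and the surjectivity in (1) hold by
construction. If $aubvc=a'ub'vc'$, then
\[
(a'^{-1}a)\cdot(ubv)(cc'^{-1})(ubv)^{-1}\cdot u(bb'^{-1})u^{-1}=1 .
\]
The three terms have different types, so $a=a'$, $b=b'$ and $c=c'$.

For (3), choose all the $Y_i$ aspherical. Their wedge is aspherical, and
so is every $Y_{G_n}$ by Theorem \ref{step}. The union of these complexes
is an aspherical $2$--complex with fundamental group $G$. The fundamental
group of a finite dimensional aspherical complex is torsion-free.
\end{proof}

\begin{remark}
The hypothesis on square roots was used only to find generic elements. It
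is enough that, for every finite subset $F$ of a factor, there is
$x\notin F$ with $xFx\cap F=\emptyset$. This also holds for every group
that maps onto $\z$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Products of three infinite cyclic groups}

We first apply Theorem \ref{embedding} to three copies of $\z$.

\begin{corollary}\label{cyclic}
Every countable group embeds in a simple group which is the exact product
of three infinite cyclic subgroups. There are $2^{\aleph_0}$ pairwise
nonisomorphic simple groups with such a factorization.
\end{corollary}

\begin{proof}
Only the last statement needs a proof. There are $2^{\aleph_0}$
isomorphism classes of finitely generated groups, and a countable group
contains representatives of only countably many of them.
\end{proof}

We also obtain the answer to Bludov's question for each number of factors.

\begin{corollary}
Let $n\geq1$. There is a torsion-free group that is the exact product of
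$n$ infinite cyclic subgroups and is not virtually polycyclic if and only
if $n\geq3$.
\end{corollary}

\begin{proof}
For $n\leq2$ such a product is polycyclic, as recalled in the
Introduction. For $n\geq3$, let $G$ be given by Theorem \ref{embedding}
for three copies of $\z$ and $H=1$. It is torsion-free, infinite and
simple, so $G\times\z^{n-3}$ is as required.
\end{proof}

\subsection{Noncommutative three--tori}

The usual quantum $3$--tori are iterated twisted tensor products of three
Laurent polynomial algebras. They are noetherian domains. The following
algebras factorize through the same three subalgebras.

\begin{corollary}\label{tori}
For every countable group $H$ there is a Hopf algebra $X$, with grouplike
elements $a,b,c$, such that:
\begin{enumerate}
\item the monomials $a^ib^jc^l$, for $i,j,l\in\z$, are a basis of $X$, and
the same holds for any other order of $a,b,c$;
\item $X$ contains $kH$, and is neither left nor right noetherian;
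\item $X$ acts through its counit on every finite dimensional module;
\item for no two of $k[a^{\pm1}]$, $k[b^{\pm1}]$, $k[c^{\pm1}]$ is the span
of their products a subalgebra.
\end{enumerate}
If $H$ is free, $X$ can be chosen of global dimension at most $2$. If $H$
contains $\z^n$ for every $n$, then $X$ has infinite global dimension.
\end{corollary}

\begin{proof}
Apply Theorem \ref{embedding} to three copies of $\z$ and to the free
product of $H$ with a free group of countably infinite rank, and put
$X=kG$. Then (1) is clear. The group $G$ has a strictly ascending chain of
subgroups, and their augmentation ideals generate strictly ascending
chains of left and of right ideals. This gives (2).

By Mal'cev's theorem, finitely generated linear groups are residually
finite. As $G$ is finitely generated, infinite and simple, it acts
trivially in every finite dimensional representation. This gives (3).

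If, say, $\langle a\rangle\langle b\rangle$ were a subgroup, we would have
$ba=a^ib^j$ for some $i,j$. Then $(bab^{-1})\cdot b^{1-j}\cdot a^{-i}=1$.
Lemma \ref{three} gives $j=1$, $i\neq0$ and
$b\langle a\rangle=\langle a\rangle$, which is absurd. This gives (4).

Finally, the global dimension of $kG$ is the cohomological dimension of
$G$ over $k$. It is at most $2$ in the situation of Theorem
\ref{embedding}(3), and at least $n$ if $G$ contains $\z^n$.
\end{proof}

Thus a product of three circles, in the sense of factorization alone, may
have a single finite dimensional irreducible representation, and its
homological dimension may be smaller than three or infinite. The existence
of twisting maps in \cite{JLPV} is therefore an essential part of the
definition of an iterated product.

\subsection{Periodic factors}

An element of a Pr\"ufer group $\z(p^\infty)$ has at most two square roots,
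and an element of a periodic group without involutions has exactly one.
So Theorem \ref{embedding} applies to these groups as well.

\begin{corollary}
Let $A$, $B$, $C$ be Pr\"ufer groups, or arbitrary countably infinite
periodic groups without involutions. Every countable group embeds in a
simple group which is the exact product of $A$, $B$ and $C$.
\end{corollary}

In particular, a product of three abelian $p$--groups with the minimal
condition need not be periodic, soluble or of finite rank, and it need not
satisfy the minimal condition.

\end{document}
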